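\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\1{\mathbf 1}
\def\eps{\varepsilon}
\def\rma{\R_{\max}}
\def\hF{\widehat F}
\DeclareMathOperator{\Lip}{Lip}

\title{Cycle time of stochastic convex monotone systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(F_n)_{n\in\Z}$ be a stationary and ergodic sequence of convex, isotone and non-expansive maps of $\R^d$, with $F_0(0)$ integrable. We prove that $\frac1nF_{-1}\cdots F_{-n}(0)$ converges almost surely. No irreducibility is assumed. In an ordered Banach space, the same sequence converges if and only if it is relatively compact. This multiplicative ergodic theorem applies to max-plus matrices, to nonnegative matrices, and to Markov decision processes with random transitions and rewards.

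For i.i.d.\ convex topical maps, we deduce a necessary and sufficient condition for the recursion $x(n+1)=F_n(x(n))$ to have a cycle time. It consists of one fixed point equation.

Finally, we construct an i.i.d.\ sequence of piecewise affine topical maps, taking four values, for which $\frac1nx(n)$ does not converge even in law. Thus any two of the operations maximum, minimum and average lead to an ergodic theorem, and the three together do not.
\end{abstract}

\noindent{\bf Keywords:} law of large numbers; multiplicative ergodic theorem; topical maps; max-plus; Markov decision processes; stochastic games.

\smallskip
\noindent{\bf AMS-Classification:} Primary 60F15, 37H15; Secondary 47H07, 90C40, 91A15, 93C65.

\section{Introduction}
\subsection{Model}

A map $F:\R^d\to\R^d$ is \emph{topical} if it is isotone ($x\le x'$ implies $F(x)\le F(x')$) and satisfies $F(x+t\1)=F(x)+t\1$ for all $t\in\R$, where $\1=(1,\dots,1)$. Such a map is non-expansive for the supremum norm. Our subject is the recursion
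\begin{equation}\label{eqx}
x(0)=0,\qquad x(n+1)=F_n(x(n)),
\end{equation}
driven by a stationary and ergodic sequence of random topical maps. In a discrete event system, $x_i(n)$ is the date of the $n$-th occurrence of event $i$. By non-expansiveness, the initial condition has no effect on growth rates.

We write $F_n=F_0\circ\theta^n$ for $n\in\Z$, where $(\Omega,\P,\theta)$ is invertible and ergodic. The symbol $\circ$ is reserved for the shift, and compositions of the $F_n$ are written as products. Along with the left products $x(n)=F_{n-1}\cdots F_0(0)$, we consider the right products
$$y(n)=F_{-1}\cdots F_{-n}(0).$$
They satisfy $x(n)=y(n)\circ\theta^n$ and $y(n+1)\circ\theta=F_0(y(n))$.

We are mostly concerned with maps whose coordinates are \emph{convex}. Examples are the max-plus matrices, $F(x)_i=\max_j(A_{ij}+x_j)$, and the nonnegative matrices in logarithmic coordinates, $F(x)_i=\log\sum_jM_{ij}e^{x_j}$. By Legendre duality, the convex topical maps are exactly the dynamic programming operators
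\begin{equation}\label{eqbell}
F(x)_i=\sup_{a}\Big(r_i^a+\sum_jP^a_{ij}x_j\Big),
\end{equation}
where the $P^a_{i\cdot}$ are probability vectors and the action sets are arbitrary. Then $y(n)$ is the value of an $n$-stage Markov decision process whose rewards and transitions vary at random and are known in advance. Concave maps, which arise in fluid Petri nets with routing (G.~Cohen et al.~\cite{CGQ}), reduce to convex ones through $F\mapsto-F(-\,\cdot)$.

\subsection{Law of large numbers}

The almost sure limit of $\frac1nx(n)$, when there is one, is the \emph{cycle time}. A single topical map of $\R^3$ may fail to have a cycle time (J.~Gunawardena and M.~Keane~\cite{GK}). There are two classical sufficient conditions: the map is piecewise affine (E.~Kohlberg~\cite{Ko}), or it is convex (see~\cite{GG98,Re}). In infinite dimension, J.~Renault~\cite{Re} proved that the normalized values of a deterministic dynamic programming problem converge uniformly as soon as they are precompact.

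Less is known for random maps. Kingman's theorem gives the growth rates of the largest and of the smallest coordinate (J.-M.~Vincent~\cite{Vi}). The theorem of S.~Gou\"ezel and A.~Karlsson~\cite{GoKa} applies to all non-expansive maps, and gives one linear form which realizes the growth rate of the norm. Neither result controls the intermediate coordinates. T.~Bousch and J.~Mairesse~\cite{BM} proved that the whole vector $\frac1ny(n)$ converges for \emph{uniformly topical} maps. This class contains the maps built from maxima, minima and additive constants, but it excludes averages such as $\frac12(x_1+x_2)$. For max-plus matrices, F.~Baccelli~\cite{Ba} computed the cycle time under support assumptions, and G.~Merlet~\cite{Me} characterized the i.i.d.\ sequences which have one. To our knowledge, it was not known whether either of the two classical conditions is still sufficient for the convergence of $\frac1ny(n)$ when the maps are random.

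We answer both questions. Convexity is sufficient (Theorem~\ref{thmain}), for all stationary ergodic sequences with a first moment. The result holds in ordered Banach spaces under a compactness condition which is also necessary, so it contains Renault's convergence theorem. Piecewise affinity is not sufficient (Theorem~\ref{thcex}), even for an i.i.d.\ sequence with four values and fixed support.

We then turn to the cycle time itself. Under an integrability condition, it exists if and only if the limit of $\frac1ny(n)$ is deterministic (Theorem~\ref{thleft}). For i.i.d.\ convex topical maps, this happens if and only if a vector $\chi^*$, built from finitely many Lyapunov exponents, is fixed by the recession maps (Theorem~\ref{thiid}). The main theorem of~\cite{Me} is the max-plus case of this statement.

The proof of Theorem~\ref{thmain} uses convexity to write a linear form of $y(n)$ as a sum of rewards along a trajectory of subgradients. That trajectory is not stationary and depends on $n$. However, the lower growth rate can only decrease along it, and compactness makes the choice of good blocks uniform over all trajectories. The cutting into blocks is borrowed from the proofs of Kingman's theorem by Y.~Katznelson and B.~Weiss~\cite{KW} and J.~M.~Steele~\cite{St}; a deterministic version appears in~\cite{Re}. The counterexample adapts the oscillation mechanism found by G.~Vigeral~\cite{Vig} for games with compact action sets and by B.~Ziliotto~\cite{Zi} for games with hidden states. Here the state is observed, the actions are finite, and the small probabilities come from long runs of the environment.

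Section~\ref{secres} contains the statements and the examples, including the counterexample. The other proofs are in Section~\ref{secproofs}.

\section{Results}\label{secres}
\subsection{Theorems}

Let $E$ be a separable real Banach space, ordered by a closed convex cone $K$ with $K\cap(-K)=\{0\}$. A map $F:E\to E$ is convex if $F(\lambda x+(1-\lambda)x')\le\lambda F(x)+(1-\lambda)F(x')$ for all $\lambda\in[0,1]$. Random maps are assumed to be continuous, with $F_0(x)$ measurable for each $x$. We define $x(n)$ and $y(n)$ as above.

\begin{theo}[Ergodic theorem]\label{thmain}
Let $(F_n)_{n\in\Z}$ be a stationary and ergodic sequence of isotone and convex maps of $E$. Assume that $\|F_0(0)\|$ is integrable and that
$$C:=\sup_{n\ge0}\Lip(F_{-1}\cdots F_{-n})<\infty\quad\text{a.s.}$$
Then $\left(\frac1ny(n)\right)_{n\ge1}$ converges almost surely in norm if and only if it is almost surely relatively compact. This is always so when $E$ has finite dimension. If the $F_n$ are non-expansive, the convergence also holds in mean.
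\end{theo}

From now on, the limit of $\frac1ny(n)$ is denoted by $\chi$. It is a random variable in general.

\begin{coro}\label{cormain}
Assume that $(F_n)$ is stationary and ergodic, with $\|F_0(0)\|$ integrable. Then $\frac1ny(n)$ converges almost surely and in mean in both of the following cases.
\begin{enumerate}
\item The $F_n$ are convex topical maps of $\R^d$, or concave topical maps of $\R^d$.
\item The $F_n$ are convex topical maps of the space of continuous functions on a compact metric space, and there is an integrable $\ell$ such that $\Lip(F_0(f))\le\Lip(f)+\ell$ for all Lipschitz~$f$.
\end{enumerate}
\end{coro}

In the second case, compactness follows from the theorems of Birkhoff and Arzel\`a--Ascoli. This case covers the operators $F(f)(z)=\sup_a\big(r(z,a)+f(g(z,a))\big)$ with random $r$ and $g$, when $g$ is non-expansive in $z$ and both $\sup|r|$ and $\sup_a\Lip r(\cdot,a)$ are integrable. No controllability is needed.

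\begin{rem}
For a single map, separability is no restriction, since the orbit of $0$ lies in a separable closed invariant subspace. Taking for $E$ the bounded functions on a set, we recover the convergence theorem of~\cite{Re}. For $K=\{0\}$, the convex maps are the affine ones, and we get a random ergodic theorem of the type of~\cite{BS}, with compactness instead of reflexivity.
\end{rem}

The limit has a variational description, similar to the linear program for multichain decision processes.

\begin{prop}\label{propvar}
In Theorem~\ref{thmain}, assume that the $F_n$ are non-expansive and that $\chi$ exists. Then $\chi$ is the smallest integrable random vector $v$ with the following two properties.
\begin{enumerate}[i)]
\item Almost surely, $F_0(x+tv)\le F_0(x)+t\,v\circ\theta$ for all $x\in E$ and $t\ge0$.
\item For every $\eps>0$, there are integrable random vectors $h$ and $e$ such that $\E\|e\|\le\eps$ and $F_0(h)\le(h+v+e)\circ\theta$ a.s.
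\end{enumerate}
\end{prop}

To pass to left products, we use the \emph{recession map} $\hF(x):=\lim_{t\to+\infty}\frac1tF(tx)$ and the condition
\begin{equation}\tag{R}
\hF_0\text{ exists and }\rho:=\sup_{x}\|F_0(x)-\hF_0(x)\|\text{ is integrable.}
\end{equation}
For the maps~(\ref{eqbell}), it holds if $\sup_{i,a}|r_i^a|$ is integrable. For max-plus matrices, it holds if the finite entries are integrable, which is the assumption of~\cite{Me}.

\begin{theo}[Left products]\label{thleft}
Let $(F_n)$ be a stationary and ergodic sequence of non-expansive maps of $E$, such that $\|F_0(0)\|$ is integrable and $\frac1ny(n)\to\chi$ a.s.
\begin{enumerate}
\item If the cycle time exists, then $\chi$ is deterministic and is the cycle time.
\item Under {\rm(R)}, we have $\frac1nx(n)-\chi\circ\theta^n\to0$ a.s. In particular, the cycle time exists if and only if $\chi$ is deterministic.
\end{enumerate}
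\end{theo}

It remains to decide when $\chi$ is deterministic. We do so for convex topical maps of $\R^d$. For such a map, $\hF$ exists and is convex, topical and positively homogeneous, and
\begin{equation}\label{eqrec}
F(x+tv)\le F(x)+t\hF(v)\qquad(x,v\in\R^d,\ t\ge0).
\end{equation}
Let $\rma=\R\cup\{-\infty\}$. We extend a topical map to $\rma^d$ by $F(x)=\inf\{F(z)\mid z\in\R^d,\ z\ge x\}$. The extension is isotone and commutes with the addition of constants. It is continuous along non-increasing sequences, because if $x^k\downarrow x\le z\in\R^d$ and $\eps>0$, then $x^k\le z+\eps\1$ for large $k$.

\begin{defi}\label{defadm}
Let $(F_n)$ be a stationary and ergodic sequence of convex topical maps of $\R^d$, with $F_0(0)$ integrable.
\begin{enumerate}[i)]
\item For a non-empty $S\subset\{1,\dots,d\}$, the \emph{subsystem} $F_n^S:\rma^S\to\rma^S$ completes its argument by $-\infty$ outside $S$, applies $F_n$, and keeps the coordinates in $S$.
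\item Its \emph{Lyapunov exponent} $\gamma(S)\in\rma$ is given by Kingman's theorem:
\begin{equation}\label{eqking}
\gamma(S)=\lim_n\frac1n\max_{i\in S}\big(F^S_{-1}\cdots F^S_{-n}(0)\big)_i
=\inf_n\frac1n\E\max_{i\in S}\big(F^S_{-1}\cdots F^S_{-n}(0)\big)_i\quad\text{a.s.}
\end{equation}
\item A deterministic vector $v\in\R^d$ is \emph{admissible} if
$$\hF_0(v)\le v\ \text{ a.s.}\qquad\text{and}\qquad\max_{i\in S}v_i\ge\gamma(S)\ \text{ for every }S.$$
\end{enumerate}
\end{defi}

\begin{theo}[Existence of the cycle time]\label{thiid}
In the setting of Definition~\ref{defadm}, there is a smallest admissible vector $\chi^*$, and $\chi\le\chi^*$ a.s.
\begin{enumerate}
\item If $\chi$ is deterministic, then $\chi=\chi^*$ and
\begin{equation}\label{eqfix}
\hF_0(\chi^*)=\chi^*\quad\text{a.s.}
\end{equation}
\item If the $F_n$ are i.i.d.\ and Equation~(\ref{eqfix}) holds, then $\chi=\chi^*$ a.s.
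\end{enumerate}
Consequently, an i.i.d.\ sequence satisfying {\rm(R)} has a cycle time if and only if Equation~(\ref{eqfix}) holds, and the cycle time is then $\chi^*$.
\end{theo}

\begin{rem}[Max-plus case]
For a max-plus matrix, $\hF(v)_i=\max\{v_j\mid A_{ij}\ne-\infty\}$. The first condition of admissibility says that $v$ does not increase along the arcs of the graph of the random matrix. The exponent of a matrix is the largest exponent of its strongly connected components~\cite{Ba,Me}, so $\chi^*_i$ is the largest exponent of a component reachable from $i$. Equation~(\ref{eqfix}) says that each row $i$ almost surely has a finite entry in a column $j$ with $\chi^*_j=\chi^*_i$. This is the criterion of~\cite{Me}. Examples~1 and~3 of that paper show that neither independence nor (R) can be removed from the last statement of the theorem.
\end{rem}

Let $(e_j)$ be the canonical basis, and draw an arc from $i$ to $j$ when $\P\big(\hF_0(e_j)_i>0\big)>0$. The next result extends a theorem of D.~Hong on max-plus matrices (see~\cite{Me}). It does not require~(R).

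\begin{coro}\label{corPF}
If the $F_n$ are i.i.d.\ convex topical maps of $\R^d$ with $F_0(0)$ integrable, and if this graph is strongly connected, then $\frac1nx(n)\to\gamma\1$ a.s., where $\gamma=\gamma(\{1,\dots,d\})$.
\end{coro}

Our last result shows that Kohlberg's theorem has no random counterpart.

\begin{theo}\label{thcex}
There is an i.i.d.\ sequence of piecewise affine topical maps of $\R^6$, taking four values, and a coordinate $s$ such that $|y_s(n)|\le n$ and
$$\limsup_n\tfrac1n\E\,y_s(n)\ge0.9,\qquad\liminf_n\tfrac1n\E\,y_s(n)\le-0.9.$$
In particular, neither $\frac1ny(n)$ nor $\frac1nx(n)$ converges in law.
\end{theo}

For maps built from additive constants, maxima, minima and averages, the situation is therefore as follows. The sequence $\frac1ny(n)$ converges if there is no average~\cite{BM}, no minimum, or no maximum (Corollary~\ref{cormain}). It may diverge when all three are present.

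\subsection{Examples}

The first example shows what averages add to the max-plus picture. The second one proves Theorem~\ref{thcex}.

\begin{ex}[Averages]
Let $(\alpha_n)$ be i.i.d.\ with values in $[0,1]$, and set
$$F_n(x)=\big(f_n(x),\,x_2+1,\,x_3-1\big),\qquad f_n(x)=\tfrac12x_1+\tfrac12\big(\alpha_nx_2+(1-\alpha_n)x_3\big).$$
Then $\chi_1=\sum_{k\ge1}2^{-k}(2\alpha_{-k}-1)$. If the $\alpha_n$ are fair coin tosses, $\chi_1$ is uniform on $[-1,1]$, and there is no cycle time.

Now replace $f_n(x)$ by $\max(x_1,f_n(x))$. One finds $\chi^*=\big(\max(0,2\operatorname{ess\,sup}\alpha_0-1),1,-1\big)$, and Equation~(\ref{eqfix}) holds. So $\chi^*$ is the cycle time. In general its first coordinate is not the exponent of any subsystem.
\end{ex}

\begin{ex}[Convexity cannot be removed]\label{excex}
Set $\eps=10^{-4}$, $p=\eps^2$ and $q=\eps^3$. Let $\alpha$ and $\beta$ be independent variables with values in $\{\frac14,\frac34\}$, such that $\P(\alpha=\frac34)=p$ and $\P(\beta=\frac34)=q$. We index the coordinates by $+,-,s,u,s',u'$ and take for $F_n$ independent copies of
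\begin{align*}
F(x)_+&=2+x_+, & F(x)_s&=-1+\max(x_s,x_u),\\
F(x)_-&=-2+x_-, & F(x)_{s'}&=1+\min(x_{s'},x_{u'}),
\end{align*}
\begin{align*}
F(x)_u&=-1+\min\big(px_u+(1-p)x_{s'},\ \alpha x_++(1-\alpha)x_-\big),\\
F(x)_{u'}&=1+\max\big(qx_{u'}+(1-q)x_s,\ \beta x_-+(1-\beta)x_+\big).
\end{align*}
Only two weights are random, and they stay away from $0$ and $1$.

\paragraph{The associated game.}
By induction, a product of $k$ such maps sends $0$ to a vector with $x_\pm=\pm2k$ and with its four other coordinates in $[-k,k]$. On such a vector, $\alpha x_++(1-\alpha)x_-$ equals $k$ if $\alpha=\frac34$ and $-k$ otherwise. This determines which term realizes the minimum in $F(x)_u$, and likewise the maximum in $F(x)_{u'}$.

Let $a_t$ (resp.\ $b_t$) be the indicator that $\alpha=\frac34$ (resp.\ $\beta=\frac34$) in $F_{-t-1}$. For $i\in\{s,u,s',u'\}$, it follows that $y_i(n)$ is the value of the following game, started at $i$ and played at stages $t=0,\dots,n-1$. The players Max and Min know the sequences $a$ and $b$. There are two absorbing states $\oplus$ and $\ominus$. The stage payoff is $-1$ in $s,u,\ominus$ and $+1$ in $s',u',\oplus$.
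\begin{itemize}
\item In $s$, Max chooses the next state in $\{s,u\}$. In $s'$, Min chooses it in $\{s',u'\}$.
\item From $u$, the next state is $\ominus$ if $a_t=0$. If $a_t=1$, it is $u$ with probability $p$ and $s'$ otherwise.
\item From $u'$, the next state is $\oplus$ if $b_t=0$. If $b_t=1$, it is $u'$ with probability $q$ and $s$ otherwise.
\end{itemize}
Each player needs a long run of ones to leave safely the side which is bad for him. The available risks are the powers of $p$ for Max and the powers of $q$ for Min. Which of the two scales is better depends on the horizon.

\paragraph{A bound for Max.}
Let $k,j\ge1$ be integers such that $\eta:=p^k$ satisfies
\begin{equation}\label{eqscale}
q^{j+1}\le\eps\eta\qquad\text{and}\qquad\eta\le\eps q^j,
\end{equation}
and let $n=\eta^{-2}$. We claim that, for $i\in\{s,s'\}$,
\begin{equation}\label{eqclaim}
\tfrac1n\E\,y_i(n)\ge1-8\sqrt\eps-4\eps-O(\eta).
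\end{equation}

Call a stage $t$ \emph{good} if $a_{t+1}=\dots=a_{t+k}=1$. Max moves from $s$ to $u$ at stage $t$ exactly when $t$ is good. Min plays a best reply, given by backward induction and extended arbitrarily after the horizon. Conditionally on $(a,b)$, the state is then an inhomogeneous Markov chain, whose expected total payoff is at most $y_i(n)$.

Let $N$ be the number of sojourns in $\{s,u\}$ which begin before stage $n$. Each of them, except possibly the first, follows a move of Min from $s'$ to $u'$. Call $t$ \emph{rare} if $b_{t+1}=\dots=b_{t+j+1}=1$. The expected number of rare stages $t<n$ is $nq^{j+1}\le\eps/\eta$. If Min moves to $u'$ at a stage which is not rare, that visit to $u'$ ends in $\oplus$ with conditional probability at least $q^j$. Absorption occurs at most once, so the expected number of such moves is at most $q^{-j}\le\eps/\eta$. Hence
$$\E N\le1+2\eps/\eta.$$

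We now bound the time spent in $\ominus$, $u$ and $s$. A move of Max to $u$ leads to $\ominus$ only if the chain then stays in $u$ for $k$ transitions, which has conditional probability $\eta$. So $\ominus$ is reached before stage $n$ with probability at most $\eta\,\E N$. The expected time in $u$ is at most $2\,\E N$.

For $s$, let $M=1/(\eta\sqrt\eps)$, which is an integer. Call $t$ \emph{late} if none of $t,\dots,t+M-1$ is good. The number of good stages in this window has mean $M\eta$ and variance at most $M\eta(1+2\sum_{h\ge1}p^h)\le2M\eta$. By Chebyshev's inequality, $t$ is late with probability at most $2\sqrt\eps$. Each sojourn contains at most $M$ stages in $s$ which are not late. So the expected time in $s$ is at most $M\,\E N+2n\sqrt\eps$.

Altogether, the expected proportion of stages with payoff $-1$ is at most
$$\big(\eta+(M+2)\eta^2\big)(1+2\eps/\eta)+2\sqrt\eps=2\eps+4\sqrt\eps+O(\eta).$$
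This proves~(\ref{eqclaim}).

\paragraph{Conclusion.}
Condition~(\ref{eqscale}) holds for $k=3m+1$ and $j=2m$, since then $\eta=\eps^{6m+2}$ and $q^j=\eps^{6m}$. Thus $\frac1n\E\,y_s(n)\ge0.9$ for $n=\eps^{-12m-4}$ and $m$ large.

The same argument applies with the players exchanged, together with $p$ and $q$. We take $\eta=q^{2m+1}=\eps^{6m+3}$ and $j=3m+1$, so that $p^{j+1}=\eps\eta$ and $\eta=\eps p^j$. This gives $\frac1n\E\,y_s(n)\le-0.9$ for $n=\eps^{-12m-6}$ and $m$ large. Since $|y_s(n)|\le n$ and $x(n)$ has the law of $y(n)$, Theorem~\ref{thcex} is proved.
\end{ex}

\begin{rem}[Isotony cannot be removed]
Conjugate the maps of Example~\ref{excex} by the change of sign of the coordinates $s'$ and $u$. Every coordinate becomes a maximum of affine functions. The new maps are convex and non-expansive, but not isotone, and $\frac1ny(n)$ still diverges.
\end{rem}

\section{Proofs}\label{secproofs}
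\subsection{Right products}

We prove Theorem~\ref{thmain}. For $t\ge0$, set
$$G_t=F_{-t-1},\qquad g_t=\|G_t(0)\|,\qquad y^t(l)=G_t\cdots G_{t+l-1}(0)=y(l)\circ\theta^{-t}.$$
We have $\|y(n+1)-y(n)\|\le Cg_n$, and therefore
\begin{equation}\label{eqbound}
\tfrac1n\|y(n)\|\le\tfrac Cn\sum_{t<n}g_t.
\end{equation}
By Birkhoff's theorem, $\frac1ny(n)$ is almost surely bounded, hence relatively compact if $\dim E<\infty$. If $C=1$, it is also uniformly integrable, so almost sure convergence implies convergence in mean. Convergent sequences are relatively compact. It remains to prove that almost sure relative compactness implies convergence.

\subsubsection{A trajectory of linear forms}

Let $K^*$ be the set of continuous linear forms which are nonnegative on $K$. The following lemma is deterministic.

\begin{lem}\label{lemdual}
Let $\varphi\in K^*$ with $\|\varphi\|\le1$, let $n\ge1$, and set $w=\liminf_l\frac1l\varphi(y(l))$. There are $\varphi_0,\dots,\varphi_n\in K^*$ and real numbers $r_0,\dots,r_{n-1}$ such that:
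\begin{enumerate}[a)]
\item $r_0+\dots+r_{n-1}=\varphi(y(n))$;
\item $\|\varphi_t\|\le C$ for $t\le n$;
\item $r_t+\dots+r_{t+l-1}\le\varphi_t(y^t(l))$ whenever $t+l\le n$;
\item $\liminf_l\frac1l\varphi_t(y^t(l))\le w$ for $t\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\varphi_0=\varphi$, and suppose that $\varphi_t\in K^*$ is defined for some $t<n$. The function $x\mapsto\varphi_t(G_t(x))$ is continuous, convex and isotone. Let $\varphi_{t+1}$ be one of its subgradients at the point $y^{t+1}(n-t-1)$, and set
$$r_t=\varphi_t\big(y^t(n-t)\big)-\varphi_{t+1}\big(y^{t+1}(n-t-1)\big).$$
The subgradient inequality reads $\varphi_t(G_t(x))\ge r_t+\varphi_{t+1}(x)$ for all $x\in E$. For $z\in K$ and $\lambda>0$, isotony gives $\varphi_t(G_t(0))\ge r_t-\lambda\varphi_{t+1}(z)$. Letting $\lambda\to\infty$, we see that $\varphi_{t+1}\in K^*$.

Chaining the subgradient inequalities, we get for $t+l\le n$ and $x\in E$
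\begin{equation}\label{eqchain}
\varphi_t\big(G_t\cdots G_{t+l-1}(x)\big)\ge r_t+\dots+r_{t+l-1}+\varphi_{t+l}(x).
\end{equation}
The sum in a) telescopes, and c) is~(\ref{eqchain}) at $x=0$. Inequality~(\ref{eqchain}) also gives
$$\varphi\big(G_0\cdots G_{t-1}(x)\big)\ge r_0+\dots+r_{t-1}+\varphi_t(x).$$
The left-hand side is $C$-Lipschitz in $x$, which implies b). Taking $x=y^t(l)$, dividing by $l$ and letting $l\to\infty$, we obtain d).
\end{proof}

\subsubsection{Cutting the trajectory into blocks}

For a rational $\eps>0$, let $L^\eps$ be the smallest integer $L$ such that every term of $\left(\frac1ly(l)\right)_{l\ge1}$ is within distance $\eps$ of one of its first $L$ terms. This random variable is almost surely finite, by relative compactness. Set $L_t^\eps=L^\eps\circ\theta^{-t}$.

Fix $\omega$ such that $C$ and all the $L^\eps_t$ are finite, and such that Birkhoff's theorem for $\theta^{-1}$ holds at $\omega$ for the countably many functions $g_0$, $1_{\{L^\eps>M\}}$ and $g_01_{\{L^\eps>M\}}$, with $M$ an integer. Almost every $\omega$ qualifies. Let $\varphi\in K^*$ with $\|\varphi\|\le1$. The number $w$ of Lemma~\ref{lemdual} is finite, and it does not depend on $n$.

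Fix $\eps$ and $M$, and apply the lemma for some $n$. By b), d) and the definition of $L^\eps_t$, for each $t<n$ there is an integer $l_t$ such that
\begin{equation}\label{eqblock}
1\le l_t\le L^\eps_t\qquad\text{and}\qquad\varphi_t(y^t(l_t))\le l_t(w+C\eps).
\end{equation}
The point is that the bound $L_t^\eps$ does not depend on $\varphi_t$.

We partition $\{0,\dots,n-1\}$ from left to right. Let $t$ be the first integer not yet covered.
\begin{itemize}
\item If $L^\eps_t\le M$ and $t\le n-M$, the next block is $\{t,\dots,t+l_t-1\}$. By c) and~(\ref{eqblock}), the rewards in this block sum to at most $l_t(w+C\eps)$.
\item Otherwise, the next block is $\{t\}$. By b) and c), $r_t\le Cg_t\le(w+C\eps)+(Cg_t+|w|)$.
\end{itemize}
Summing over the blocks and using a), we get
$$\varphi(y(n))\le n(w+C\eps)+\sum_{t<n}(Cg_t+|w|)1_{\{L_t^\eps>M\}}+\sum_{n-M<t<n}(Cg_t+|w|).$$
The trajectory no longer appears in this inequality, and the last sum is $o(n)$. Therefore
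$$\limsup_n\tfrac1n\varphi(y(n))\le w+C\eps+C\,\E\big[g_01_{\{L^\eps>M\}}\big]+|w|\,\P(L^\eps>M).$$
Letting $M\to\infty$ and then $\eps\to0$, we find that $\frac1n\varphi(y(n))$ converges to $w$.

For our fixed $\omega$, any two limit points of $\frac1ny(n)$ thus have the same image under every $\varphi\in K^*$. By the Hahn--Banach theorem, their difference lies in $K\cap(-K)=\{0\}$. A relatively compact sequence with only one limit point converges, which proves Theorem~\ref{thmain}.\qed

\subsubsection{Formula for the limit}

We prove Proposition~\ref{propvar}. For $n\ge t$, convexity gives
$$F_0\big((1-\tfrac tn)x+\tfrac tny(n)\big)\le(1-\tfrac tn)F_0(x)+\tfrac tn\,y(n+1)\circ\theta.$$
Letting $n\to\infty$, we see that $\chi$ satisfies i). For ii), take $h=\frac1k\sum_{l<k}y(l)$. By convexity,
$$F_0(h)\le\tfrac1k\sum_{l<k}y(l+1)\circ\theta=\big(h+\tfrac1ky(k)\big)\circ\theta,$$
and $e=\frac1ky(k)-\chi$ tends to $0$ in mean as $k\to\infty$.

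Conversely, let $v$ satisfy i) and ii). Then $F_0(h+nv)\le(h+(n+1)v+e)\circ\theta$ for all $n\ge0$. Since $F_0$ is isotone and non-expansive, an induction starting from $e_0=-h$ gives vectors $e_n$ such that
$$y(n)\le h+nv+e_n,\qquad\|e_n\|\le\|h\|\circ\theta^{-n}+\sum_{t<n}\|e\|\circ\theta^{-t}.$$
By Birkhoff's theorem, the distance from $v-\chi$ to $K$ is almost surely at most $\E\|e\|\le\eps$. Since $\eps$ is arbitrary, $\chi\le v$.\qed

\subsection{Left products}

We prove Theorem~\ref{thleft}. The variable $\frac1nx(n)-\chi\circ\theta^n$ has the law of $\frac1ny(n)-\chi$, so it tends to $0$ in probability. If the cycle time exists, $\chi\circ\theta^n$ converges to it in probability. Then $(\chi\circ\theta-\chi)\circ\theta^n$ tends to $0$ in probability while its law does not depend on $n$. Hence $\chi\circ\theta=\chi$, and $\chi$ is deterministic by ergodicity. This proves the first point.

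We have $\|y(n+1)\circ\theta-F_0(n\chi)\|\le\|y(n)-n\chi\|=o(n)$. Whenever the recession map exists, it follows that
\begin{equation}\label{eqharm}
\chi\circ\theta=\hF_0(\chi)\quad\text{a.s.}
\end{equation}
Under (R), this gives $\|F_t(m\,\chi\circ\theta^t)-m\,\chi\circ\theta^{t+1}\|\le\rho\circ\theta^t$ for all $m\ge0$. By non-expansiveness, for $m\le n$,
\begin{equation}\label{eqback}
\|x(n)-m\,\chi\circ\theta^n\|\le\|y(m)-m\chi\|\circ\theta^m+\sum_{t=m}^{n-1}\rho\circ\theta^t.
\end{equation}

Given $\eps>0$, choose $l_0$ such that the event $B=\{\forall l\ge l_0,\ \|y(l)-l\chi\|\le\eps l\}$ has positive probability. Let $m=m(n)$ be the last time $m\le n$ at which $\theta^m\omega\in B$. By Birkhoff's theorem, $m(n)/n\to1$ a.s., and the sum in~(\ref{eqback}) is $o(n)$. The first term on the right is at most $\eps n$ for large $n$. Finally, $\|\chi\|\le\E g_0$ a.s.\ by~(\ref{eqbound}), so $(n-m)\,\chi\circ\theta^n=o(n)$. Thus $\limsup_n\|\frac1nx(n)-\chi\circ\theta^n\|\le\eps$ a.s., which proves the second point.\qed

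\subsection{Necessary conditions}

We now work in the setting of Definition~\ref{defadm}. The limit $\chi$ exists by Corollary~\ref{cormain}, is bounded, and satisfies Equation~(\ref{eqharm}). We write $\1_S$ for the indicator vector of $S$.

\begin{lem}\label{lemadm}
Let $v\in\R^d$ be such that $\hF_0(v)\le v$ a.s. Then $v$ is admissible if and only if $\chi\le v$ a.s.
\end{lem}

\begin{proof}
By isotony, $(F^S_{-1}\cdots F^S_{-n}(0))_i\le y_i(n)$ for $i\in S$. Hence $\gamma(S)\le\max_{i\in S}\chi_i$ a.s., and $\chi\le v$ implies that $v$ is admissible.

Conversely, let $v$ be admissible, and let $S(i)=\{j\mid v_j=v_i\}$. We compare the system with one in which each change of level of $v$ costs $\tau\ge0$. It is given by the topical maps
$$H^\tau_n(x)_i=F_n\big(x-\tau\1_{S(i)^c}\big)_i-v_i .$$
Let $\Gamma(\tau)$ be their Lyapunov exponent, defined as in~(\ref{eqking}) with all the coordinates.

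\emph{Step 1: $\chi\le v+\Gamma(\tau)\1$.} Set $\bar v=\max_jv_j$, and choose $\kappa>0$ such that $\kappa(v_j-v_i)^2\ge1$ whenever $v_j\ne v_i$. Define $\psi_j=-\kappa(\bar v-v_j)^2$ and $c_i=2\kappa(\bar v-v_i)\ge0$. Then $\psi_j-\psi_i=c_i(v_j-v_i)-\kappa(v_j-v_i)^2$, so for each $i$,
$$\psi\le(\psi_i-c_iv_i)\1+c_iv-\1_{S(i)^c}.$$
Using this, then~(\ref{eqrec}) and $\hF_n(v)\le v$, we get for all $x$ and $t\ge0$
\begin{align*}
F_n(x+\tau\psi+tv)_i&\le F_n\big(x-\tau\1_{S(i)^c}+(t+\tau c_i)v\big)_i+\tau(\psi_i-c_iv_i)\\
&\le H_n^\tau(x)_i+\tau\psi_i+(t+1)v_i .
\end{align*}
By induction, $F_{-1}\cdots F_{-n}(\tau\psi)\le H^\tau_{-1}\cdots H^\tau_{-n}(0)+\tau\psi+nv$. The left-hand side is within $\tau\|\psi\|$ of $y(n)$, and the claim follows on dividing by $n$.

\emph{Step 2: $\inf_\tau\Gamma(\tau)\le0$.} The extended maps are continuous along non-increasing sequences. So, as $\tau\to\infty$, the vector $H^\tau_{-1}\cdots H^\tau_{-n}(0)$ decreases to $H^\infty_{-1}\cdots H^\infty_{-n}(0)$, where $H_n^\infty$ acts separately on each level set $S(i)$ as $F_n^{S(i)}-v_i\1$. By Kingman's formula and monotone convergence,
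$$\inf_\tau\Gamma(\tau)=\inf_n\inf_\tau\frac1n\E\max_i\big(H^\tau_{-1}\cdots H^\tau_{-n}(0)\big)_i=\inf_n\frac1n\E\max_i\big(H^\infty_{-1}\cdots H^\infty_{-n}(0)\big)_i .$$
By Kingman's theorem again, the last quantity is the almost sure growth rate of the largest coordinate for $H^\infty$. This rate is $\max_i\big(\gamma(S(i))-v_i\big)$, which is nonpositive because $v$ is admissible.
\end{proof}

The set of admissible vectors is closed, and it contains $\gamma(\{1,\dots,d\})\1$. By Lemma~\ref{lemadm} and the isotony of $\hF_0$, it is bounded below and stable under coordinatewise minimum. An admissible vector which minimizes $\sum_iv_i$ is therefore the smallest one. We call it $\chi^*$, and the lemma gives $\chi\le\chi^*$ a.s.

If $\chi$ is deterministic, then $\hF_0(\chi)=\chi$ a.s.\ by~(\ref{eqharm}), so $\chi$ is admissible by the lemma. Hence $\chi=\chi^*$, and Equation~(\ref{eqfix}) holds. This proves the first point of Theorem~\ref{thiid}.

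\subsection{Independent case}

Assume that the $F_n$ are i.i.d.\ and that Equation~(\ref{eqfix}) holds. Set
$$\bar\chi=\E\chi,\qquad m=\max_i(\chi_i^*-\bar\chi_i),\qquad U=\{i\mid\chi_i^*-\bar\chi_i=m\}.$$
Since $\chi\le\chi^*$, it suffices to prove that $m=0$. Suppose that $m>0$. We will construct an admissible vector smaller than $\chi^*$.

Let $\mathcal F_n$ be the $\sigma$-algebra generated by $F_{-1},\dots,F_{-n}$. By~(\ref{eqharm}), $\chi=\hF_{-1}\cdots\hF_{-n}(\chi\circ\theta^{-n})$, and $\chi\circ\theta^{-n}$ is independent of $\mathcal F_n$. A product of isotone convex maps is convex, so Jensen's inequality and Equation~(\ref{eqfix}) give
\begin{equation}\label{eqjensen}
\E[\chi\mid\mathcal F_n]\ge\hF_{-1}\cdots\hF_{-n}(\bar\chi)\ge\hF_{-1}\cdots\hF_{-n}(\chi^*-m\1)=\chi^*-m\1 .
\end{equation}
By martingale convergence, $\chi\ge\chi^*-m\1$ a.s. For $i\in U$, the lower bound $\chi_i^*-m$ is the mean of $\chi_i$, so $\chi_i$ is deterministic. Together with~(\ref{eqjensen}) for $n=1$, this shows that almost surely
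\begin{equation}\label{eqU}
\chi_i=\chi_i^*-m\qquad\text{and}\qquad\hF_{-1}(\bar\chi)_i\le\bar\chi_i\qquad(i\in U).
\end{equation}

Choose $\delta\in(0,m]$ such that $\chi_j^*-\bar\chi_j\le m-\delta$ for all $j\notin U$, and set $v=\chi^*-\delta\1_U$. By~(\ref{eqU}), $\chi\le v$ a.s. We check that $\hF_{-1}(v)\le v$ a.s.
\begin{itemize}
\item If $i\notin U$, then $\hF_{-1}(v)_i\le\hF_{-1}(\chi^*)_i=\chi_i^*=v_i$.
\item If $i\in U$, we use $v\le\bar\chi+(m-\delta)\1$ and~(\ref{eqU}) to get $\hF_{-1}(v)_i\le\bar\chi_i+m-\delta=v_i$.
\end{itemize}
By Lemma~\ref{lemadm}, $v$ is admissible, which contradicts the minimality of $\chi^*$. This proves the second point of Theorem~\ref{thiid}. The last statement then follows from Theorem~\ref{thleft}.\qed

\begin{proof}[Proof of Corollary~\ref{corPF}]
Let $i$ be an index where $\chi^*$ is minimal, and let $(i,j)$ be an arc. Since $\chi^*\ge\chi_i^*\1+(\chi_j^*-\chi_i^*)e_j$, we have almost surely
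$$\chi_i^*\ge\hF_0(\chi^*)_i\ge\chi_i^*+(\chi_j^*-\chi_i^*)\hF_0(e_j)_i .$$
Hence $\chi_j^*=\chi_i^*$. By strong connectivity, $\chi^*$ is a multiple of $\1$, so it satisfies Equation~(\ref{eqfix}). Theorem~\ref{thiid} gives $\chi=\chi^*$, and this vector is $\gamma\1$ because $\max_i\chi_i=\gamma$.

As observed in~\cite{Vi}, $\max_ix_i(n)$ is subadditive and $\min_ix_i(n)$ is superadditive. Divided by $n$, both converge almost surely by Kingman's theorem. Since $x(n)$ has the law of $y(n)$, both limits equal $\gamma$.
\end{proof}

\end{document}
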